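\documentclass{amsart}

\usepackage{amssymb}

\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\w{\omega}
\def\what{{\hat{\omega}}}
\def\cGhat{\widehat{\cG}}
\def\Rbar{{\overline{R}}}
\def\Gm{{\mathbb{G}_m}}
\def\Hnab{H_{\mathrm{nab}}}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\begin{document}

\title[A Short Construction of Non-Abelian Cohomology]
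{A Short Construction of Non-Abelian Cohomology of Proalgebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This note gives an elementary proof of Hain's theorem \cite[Thm.~1]{hain} that
the conjugacy classes of sections of certain extensions of proalgebraic groups
form an affine scheme. Hain obtains this scheme by converting sections into
homomorphisms of graded Lie algebras. Kim \cite{kim}, who treated extensions of
profinite groups, builds its analogue one central extension at a time by
obstruction theory. We write down the equations satisfied by a section and
observe that they confine it to a finite dimensional vector space. Neither
graded Lie algebra sections nor obstruction classes are then needed.

Our hypotheses are those of \cite{hain}. Let $R$ be a reductive group over a
field $F$ of characteristic zero, with component group $\Rbar$ and a non-trivial
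central cocharacter $\w : \Gm \to R$. Let $\cG$ be an extension of $R$ by a
prounipotent group $\cU$ such that $\w$ acts on $H_1(\cU)$ with negative weights.
Let $\phi$ be an outer action of $\cG$ on a prounipotent group $\cP$ with trivial
center, such that $H_1(\cP)$ has only negative weights, each of finite
multiplicity. Write $\fg$ and $\fp$ for the Lie algebras of $\cG$ and $\cP$. Both
$\fp$ and $\cP$ carry a weight filtration $W_\bullet$, and the pullback of
$\Aut_W\cP \to \Out_W\cP$ along $\phi$ is an extension
$$
1 \to \cP \to \cGhat_\phi \to \cG \to 1,
$$
which need not split. Put $V_m = \Gr^W_{-m}\fp$. The relevant finiteness
hypothesis is
\begin{equation}
\label{eqn:finiteness}
\dim H^1(\fg,V_m)^\Rbar < \infty.
\end{equation}
Here the cohomology is continuous, and $\Rbar$ acts because the adjoint action of
$\cG$ on it factors through $\Rbar$. A subscript $A$ will denote base change to
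an $F$-algebra $A$, and sections are always homomorphisms.

\begin{bigtheorem}[{Hain \cite[Thm.~1]{hain}}]
\label{thm:representability}
Let $N\ge 1$. If (\ref{eqn:finiteness}) holds for $1\le m<N$, then the functor
$$
A \mapsto
\{\text{sections of }(\cGhat_\phi/W_{-N}\cP)_A \to \cG_A\}/
\text{conjugation by }\cP(A)
$$
is represented by an affine scheme $\Hnab^1(\cG,\cP/W_{-N}\cP)$ of finite type
over $F$.
\end{bigtheorem}

The proof has two steps. In coordinates adapted to the weight filtration, a
section is a solution of a triangular system
$$
D_m c_m = \text{a polynomial in } c_1,\dots,c_{m-1},\qquad 1\le m<N,
$$
in which each $D_m$ is linear and has finite dimensional kernel. The preimage of
a finite dimensional space under such a map is finite dimensional. So the
sections themselves form an affine scheme of finite type. The second step is to
take the quotient. Each conjugacy class contains exactly one section whose image
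passes through a fixed lift of the single element $\w(2)$, so the quotient is a
closed subscheme of the scheme of sections.

The other two main results of \cite{hain} follow from this description.

\begin{bigcorollary}[{\cite[Cor.~2]{hain}}]
\label{cor:limit}
When (\ref{eqn:finiteness}) holds for every $m\ge 1$, the functor of
$\cP(A)$-conjugacy classes of sections of $(\cGhat_\phi)_A \to \cG_A$ is
represented by the affine scheme $\varprojlim_N \Hnab^1(\cG,\cP/W_{-N}\cP)$.
\end{bigcorollary}

\begin{bigtheorem}[{cf.\ \cite[Thm.~3]{hain}}]
\label{thm:exactness}
Let $N>1$ and assume (\ref{eqn:finiteness}) for $1\le m\le N$. There exist a
morphism
$$
\delta : \Hnab^1(\cG,\cP/W_{-N}\cP) \to H^2(\fg,V_N)^\Rbar
$$
and an action of $H^1(\fg,V_N)^\Rbar$ on $\Hnab^1(\cG,\cP/W_{-N-1}\cP)$ with the
following property. For every $F$-algebra $A$, reduction of sections makes
$\Hnab^1(\cG,\cP/W_{-N-1}\cP)(A)$ a principal $H^1(\fg,V_N)^\Rbar\otimes A$-set
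over $\delta^{-1}(0)(A)$.
\end{bigtheorem}

The proof of Theorem~\ref{thm:representability} ends in
Section~\ref{sec:existence}. Section~\ref{sec:exact} and the appendix serve only
Theorem~\ref{thm:exactness}. No result of \cite{hain} is used. Tensor products
are over $F$, and identities between points of schemes are asserted for points
with values in arbitrary algebras.

\section{Weight Filtrations}
\label{sec:weights}

We first recall the weight filtration from \cite[\S3]{hain-matsumoto}. The
cocharacter $\w$ lifts to a cocharacter $\what$ of $\cGhat_\phi$, which we fix.
It grades $\fp$, and $W_{-m}\fp$ is the part of weight $\le -m$. This filtration
is stable under $\cGhat_\phi$ and satisfies
$$
\fp = W_{-1}\fp,\qquad [W_{-i}\fp,W_{-j}\fp]\subseteq W_{-i-j}\fp.
$$
The grading identifies $\fp$ with $\prod_{m\ge 1}V_m$. Each $V_m$ is a finite
dimensional $\cG$-module, on which $\what(t)$ acts as $t^{-m}$. We use nothing
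else about weights.

For $1\le N\le\infty$, with $W_{-\infty}\cP$ understood to be trivial, put
$$
\cN = \cP/W_{-N}\cP,\qquad \cE = \cGhat_\phi/W_{-N}\cP.
$$
Given $x\in\cN$, let $x_m\in V_m$ be the $m$th component of $\log x$, and write
$x_{<m}$ for $(x_1,\dots,x_{m-1})$. These coordinates identify the scheme $\cN$
with $\prod_{m<N}V_m$. In particular, $\cP(A)\to\cN(A)$ is surjective.

Write ${}^e y = eye^{-1}$. For $x,y\in\cN$ and $e\in\cE$ we have
\begin{equation}
\label{eqn:triangular}
(x\cdot{}^e y)_m = x_m + e\,y_m + q_m(e,x_{<m},y_{<m}),
\end{equation}
where $q_m$ is a polynomial in the coordinates of $x_{<m}$ and $y_{<m}$ with
coefficients in $V_m\otimes\cO(\cE)$. Indeed, by the Baker--Campbell--Hausdorff
formula, $\log(x\cdot{}^e y)$ is the sum of $\log x$, of $\Ad(e)\log y$, and of
multiples of iterated brackets of these two elements. The map $\Ad(e)$ preserves
the filtration, and a bracket modulo $W_{-m-1}$ depends only on its arguments
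modulo $W_{-m}$.

Let $\gamma\in\cE(F)$ be the image of $\what(2)$. The next lemma is a familiar
analogue of Lang's theorem; compare \cite[\S3]{besser}.

\begin{lemma}
\label{lem:lang}
For each $x\in\cN(A)$ there is exactly one $u\in\cN(A)$ such that
$u^{-1}(x\gamma)u=\gamma$.
\end{lemma}

\begin{proof}
The equation says that $x\cdot{}^\gamma u=u$. By (\ref{eqn:triangular}), this
means that
$$
(1-2^{-m})\,u_m = x_m + q_m(\gamma,x_{<m},u_{<m}),\qquad 1\le m<N.
$$
These equations determine $u_1,u_2,\dots$ in turn.
\end{proof}

\section{Cohomology}
\label{sec:cohomology}

Let $G$ be a proalgebraic $F$-group and $V$ a finite dimensional $G$-module. In
this section and in the appendix, $\fg$ denotes the Lie algebra of $G$. The
cohomology $H^\bullet(G,V)$ is that of the usual complex of algebraic cochains
$V\otimes\cO(G^j)$. Thus $Z^1(G,V)$ consists of the morphisms $f:G\to V$ with
$f(gh)=f(g)+gf(h)$. For such an $f$, the map $g\mapsto(f(g),g)$ is a homomorphism
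$G\to V\rtimes G$. The derivative $f':\fg\to V$ of $f$ at the identity is
therefore a continuous Lie algebra cocycle.

\begin{lemma}
\label{lem:h1}
If $V^\fg=0$, then differentiation induces an injection
$H^1(G,V)\to H^1(\fg,V)^G$.
\end{lemma}

\begin{proof}
For $v\in V$, let $\partial v$ be the coboundary $X\mapsto Xv$. By hypothesis,
$\partial$ is injective. Evaluating a cocycle $f$ on $hg=g(g^{-1}hg)$ gives
$$
f(h)+hf(g) = f(g)+gf(g^{-1}hg).
$$
Differentiate with respect to $h$ at the identity to obtain
\begin{equation}
\label{eqn:derivative}
g\cdot f'-f' = \partial\bigl(f(g)\bigr).
\end{equation}
So the class of $f'$ is invariant, and $f'$ determines $f$. If $f'=\partial v$,
then $f$ is the coboundary $g\mapsto gv-v$, since the two have the same
derivative.
\end{proof}

The lemma applies to the $\cG$-module $V_m$, on which the tangent vector of
$\what$ acts as $-m\neq 0$. The coboundaries form a quotient of $V_m$. Hence
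{\em condition (\ref{eqn:finiteness}) implies that $Z^1(\cG,V_m)$ is finite
dimensional}.

\section{Proofs of the Main Results}

\subsection{Setup}

Let $\cN$ and $\cE$ be as in Section~\ref{sec:weights}, and let
$\pi:\cE\to\cG$ be the projection. Like every quotient map of affine group
schemes over a field, $\pi$ is faithfully flat \cite[Ch.~14]{waterhouse}. So a
morphism defined on $\cE_A$ that is constant on cosets of $\cN_A$ factors
uniquely through $\cG_A$.

To a section $s:\cG_A\to\cE_A$ attach the morphism
$$
c:\cE_A\to\cN_A,\qquad c(e)=s(\pi e)\,e^{-1}.
$$
This identifies sections with the morphisms of $A$-schemes $c:\cE_A\to\cN_A$
that satisfy
\begin{equation}
\label{eqn:cocycle}
c(ee')=c(e)\cdot{}^e c(e'),\qquad c(n)=n^{-1}\qquad(e,e'\in\cE,\ n\in\cN).
\end{equation}
For the first equation says that $e\mapsto c(e)e$ is a homomorphism, and the
second says that this homomorphism factors through $\cG_A$. Because $c$ is
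defined on $\cE$, no base section is required.

The components $c_m$ of $c$ are elements of $C_m\otimes A$, where
$C_m=V_m\otimes\cO(\cE)$. By (\ref{eqn:triangular}), the equations
(\ref{eqn:cocycle}) say that, for $1\le m<N$,
\begin{equation}
\label{eqn:system}
\begin{aligned}
c_m(ee')-c_m(e)-e\,c_m(e') &= q_m\bigl(e,c_{<m}(e),c_{<m}(e')\bigr),\\
c_m(n) &= -n_m.
\end{aligned}
\end{equation}

\subsection{The scheme of sections}

\begin{proposition}
\label{prop:sections}
Suppose that $N$ is finite and that $Z^1(\cG,V_m)$ is finite dimensional for
$1\le m<N$. Then $A\mapsto\{\text{sections of }\cE_A\to\cG_A\}$ is represented by
an affine $F$-scheme of finite type.
\end{proposition}

\begin{proof}
The two left-hand sides of (\ref{eqn:system}) together form
$(D_m\otimes 1)c_m$ for an $F$-linear map
$$
D_m : C_m \to V_m\otimes\bigl(\cO(\cE\times\cE)\oplus\cO(\cN)\bigr).
$$
An element $f$ of its kernel is a cocycle on $\cE$ that vanishes on $\cN$. It
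satisfies $f(en)=f(e)$ and so descends to $\cG$. Thus $\ker D_m=Z^1(\cG,V_m)$ is
finite dimensional.

We construct finite dimensional subspaces $L_m\subseteq C_m$ such that every
section, over every $A$, has $c_m\in L_m\otimes A$. Let $m\ge 1$ and suppose that
$L_j$ has been found for all $j<m$. Fix bases of these spaces, and let
$a_1,\dots,a_k\in A$ be the coordinates of $c_1,\dots,c_{m-1}$. Since $q_m$ is a
polynomial, the pair of right-hand sides of (\ref{eqn:system}) expands as a finite
sum
$$
\sum_I t_I\otimes a^I
$$
over monomials $a^I$ in $a_1,\dots,a_k$. The vectors $t_I$ lie in the target of
$D_m$ and depend neither on $A$ nor on the section. Let $T_m$ be their span, and
set
$$
L_m = D_m^{-1}(T_m).
$$
This space is finite dimensional because $T_m$ and $\ker D_m$ are. As tensoring
with $A$ is exact, $(D_m\otimes 1)c_m\in T_m\otimes A$ implies that
$c_m\in L_m\otimes A$.

The sections over $A$ are therefore the $A$-points of the affine space
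$L_1\times\dots\times L_{N-1}$ that satisfy (\ref{eqn:system}). On this space both
sides of (\ref{eqn:system}) are polynomial maps to $T_m$, so these equations
define a closed subscheme.
\end{proof}

\subsection{Passing to conjugacy classes}
\label{sec:existence}

Call a section $s$ {\em normalized} if $s(\pi\gamma)=\gamma$, that is, if
$c(\gamma)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:representability}]
By Section~\ref{sec:cohomology} and Proposition~\ref{prop:sections}, the sections
form an affine scheme of finite type. The linear equations $c_m(\gamma)=0$ cut
out the normalized sections as a closed subscheme. If $s$ is any section over
$A$, then $s(\pi\gamma)=c(\gamma)\gamma$. By Lemma~\ref{lem:lang}, there is
exactly one $u\in\cN(A)$ for which $u^{-1}su$ is normalized. Since $\cP(A)$
surjects onto $\cN(A)$, the natural map from normalized sections over $A$ to
$\cP(A)$-conjugacy classes of sections is bijective. So this closed subscheme
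represents the functor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Lemma~\ref{lem:lang} with $N=\infty$ shows that each conjugacy class of sections
of $(\cGhat_\phi)_A\to\cG_A$ has exactly one normalized member. Since
$\cGhat_\phi=\varprojlim\cGhat_\phi/W_{-N}\cP$, a normalized section is the same
as a compatible system of normalized sections for finite $N$.
\end{proof}

\subsection{The exact sequence}
\label{sec:exact}

We regard a vector space $H$, of any dimension, as the functor
$A\mapsto H\otimes A$. A natural map from an affine scheme $Y$ to $H$ is an
element of $H\otimes\cO(Y)$. It is thus a morphism of schemes from $Y$ to a finite
dimensional subspace of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:exactness}]
Put $V=V_N$ and $\cE'=\cGhat_\phi/W_{-N-1}\cP$. The projection $\cE'\to\cE$ is a
torsor under the vector group $V$ over an affine scheme, so it has a right
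inverse $\sigma$ as a morphism of schemes. Given a normalized section
$s:\cG_A\to\cE_A$, put $\tilde s=\sigma\circ s$ and form the factor set
$$
h_s(g,g')=\tilde s(g)\,\tilde s(g')\,\tilde s(gg')^{-1},\qquad
h_s\in Z^2(\cG,V)\otimes A.
$$
Let $\delta(s)$ be the image of its class under the injection
$H^2(\cG,V)\otimes A\to H^2(\fg,V)^\Rbar\otimes A$ given by
Proposition~\ref{prop:comparison}. This is natural in $A$, so it defines the
morphism $\delta$.

The morphisms of schemes that lift $s$ are the products $f\tilde s$ with
$f:\cG_A\to V_A$. Such a product is a homomorphism precisely when
$$
f(gg')-f(g)-gf(g')=h_s(g,g').
$$
Hence $s$ lifts to a section if and only if $\delta(s)=0$, and in that case
$Z^1(\cG,V)\otimes A$ acts simply transitively on its lifts.

The element that conjugates a lift of $s$ to a normalized section has trivial
image in $\cN(A)$, by the uniqueness in Lemma~\ref{lem:lang}. So if $s$ has a
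lift, it has a normalized one. The normalized lifts are permuted simply
transitively by $Z\otimes A$, where
$$
Z=\{f\in Z^1(\cG,V): f(\pi\gamma)=0\}.
$$
Since $\gamma-1$ is invertible on $V$, the space $Z$ is a complement to the
coboundaries. Thus $Z\cong H^1(\cG,V)\cong H^1(\fg,V)^\Rbar$ by
Proposition~\ref{prop:comparison}. The action $(f,s')\mapsto fs'$ of $Z$ on
normalized sections of $\cE'\to\cG$ is natural in $A$ and has the required
property.
\end{proof}

\section{Relation to earlier work}

The idea of using $\w$ to select one section from each conjugacy class is Hain's.
He selects the section with $s\circ\pi\circ\what=\what$. That section is
normalized, so the two choices agree. His proof of
Theorem~\ref{thm:representability} has four ingredients:
\begin{enumerate}

\item the conjugacy of lifts of $\w$ over an arbitrary algebra, deduced by
induction from the cohomology of $\Gm$, together with the triviality of their
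centralizers;

\item the identification of $H^1(\fg,V_m)^\Rbar$ with $\Hom_R(H_1(\fu),V_m)$,
where $\fu$ is the Lie algebra of $\cU$, by means of Hochschild's theorem
\cite{hochschild} and a spectral sequence;

\item the passage, through a Levi decomposition, from sections of groups to
$R$-invariant sections of graded Lie algebras;

\item a presentation of $\Gr^W_\bullet\fu$ as a quotient of a free Lie algebra,
from which he obtains an ind-scheme of such sections.

\end{enumerate}
Here the recursion in Lemma~\ref{lem:lang} replaces the first, and the identity
(\ref{eqn:derivative}) replaces the second. Proposition~\ref{prop:sections}, whose
proof uses nothing about the structure of $\cG$, replaces the last two.
Lemma~\ref{lem:lang} is not new. With a Frobenius in place of $\gamma$, it gives
Besser's invariant paths \cite{besser}, and statements of this kind are used in
the study of local Selmer schemes \cite[\S2.1]{betts-dogra}.

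Kim \cite[Prop.~2]{kim} deduces representability from the exact sequence. At each
stage of the central series he lifts the universal class to a cocycle, forms its
obstruction in $H^2$, constructs a lift over the zero locus of the obstruction,
and shows by a further induction that $H^1$ acts freely. Our proof of
Theorem~\ref{thm:representability} also runs along a central series, but it never
has to decide whether a section lifts. It needs only an upper bound on where a
lift can lie. The reduction of a non-linear equation to finite dimensions by
means of its linear part is in the spirit of Kuranishi's method; see
\cite{goldman-millson}.

For extensions with a distinguished splitting, non-abelian cohomology has been
described by equivariant homomorphisms or cocycles on $\cU$. This is due to
Dan-Cohen and Wewers \cite{dancohen-wewers}, Brown \cite{brown} and L\"udtke
\cite{luedtke} in the mixed Tate case, and to Corwin \cite{corwin} and Corwin and
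Dan-Cohen \cite{corwin-dancohen} more generally. The closest precedent for
Proposition~\ref{prop:sections} is \cite[\S6]{brown}, which proves
representability for cocycles that respect given filtrations of the coordinate
rings. For mixed Tate motives over a ring of $S$-integers the weight spaces of
$\cO(\cU)$ are finite dimensional, so equivariance alone confines a cocycle to a
finite dimensional space. Under (\ref{eqn:finiteness}) these weight spaces can be
infinite dimensional. Proposition~\ref{prop:sections} gets the bound from the
cocycle equation itself.

\appendix

\section{Cohomology in degrees one and two}

Theorem~\ref{thm:exactness} is stated in terms of Lie algebra cohomology, so its
proof needs the following complement to Lemma~\ref{lem:h1}. It follows from
\cite{hochschild}, but a direct argument is short. The notation is that of
Section~\ref{sec:cohomology}.

\begin{proposition}
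\label{prop:comparison}
Suppose that $G$ has finitely many components and that $V^\fg=0$. Then the
differentiation map $H^j(G,V)\to H^j(\fg,V)^G$ is bijective for $j=1$ and
injective for $j=2$.
\end{proposition}

\begin{proof}
For $\xi\in Z^1(\fg,V)$ and $X\in\fg$, the cocycle condition reads
$X\cdot\xi=\partial(\xi(X))$. In particular $\fg$ acts trivially on $H^1(\fg,V)$,
so that $G$ acts on it through its group of components.

Suppose that the class of $\xi$ is invariant. Since $\partial$ is injective and
equivariant, the formula $g\cdot\xi-\xi=\partial(f(g))$ defines a cocycle
$f\in Z^1(G,V)$. Differentiation gives
$\partial(f'(X))=X\cdot\xi=\partial(\xi(X))$, so $f'=\xi$. With
Lemma~\ref{lem:h1}, this settles the case $j=1$.

A class in $H^2(G,V)$ is that of an extension $1\to V\to K\to G\to 1$. Its image
is the class of the extension $0\to V\to\fk\to\fg\to 0$ of Lie algebras, which is
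invariant because $K$ acts on this extension by the adjoint action. Suppose that
the image is zero. The projection $\fk\to V$ along a continuous Lie algebra
splitting is then a cocycle that restricts to the identity of $V$. Coboundaries
vanish on $V$, so restriction is a $K$-equivariant map $H^1(\fk,V)\to\End V$.
Averaging over the finite group of components of $K$ gives an invariant class
that still restricts to the identity.

By the case $j=1$ applied to $K$, this class comes from some $f\in Z^1(K,V)$. The
restriction of $f$ to $V$ is a homomorphism whose derivative is the identity, so
it is the identity. Thus $k\mapsto f(k)^{-1}k$ is an endomorphism of $K$ that kills
$V$ and induces a section of $K\to G$. The original class is therefore zero.
\end{proof}

\end{document}
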